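\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\GL{\mathrm{GL}}
\newcommand\GSp{\mathrm{GSp}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bG{\mathbf{G}}

\title[The trivial representation in a single symmetric power]{The trivial representation of $\GL_2(\Z/p^n\Z)$ in a single symmetric power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichino and Prasanna used supercongruences to show that the trivial representation of $\GL_2(\Z/p^n\Z)$, free of rank one over $\Z/p^n\Z$, is a subquotient of a certain direct sum of $2^n-1$ representations.
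We prove this in a few lines from Euler's theorem, and find that one of the summands is already enough.
Independently, we give a short proof of their supercongruence, and show that every summand is needed when $\GL_2$ is regarded as a group scheme.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Over a field of characteristic zero, the homogeneous polynomials of a given degree in two variables form an irreducible representation of $\GL_2$.
Over $\F_p$ this is no longer so, and the trivial representation may occur among the composition factors.
Over the ring $R=\Z/p^n\Z$ one can ask for more, namely for a subquotient with trivial action that is \emph{free of rank one} over $R$.
Composition factors are killed by $p$, so they do not settle this question when $n>1$.

Ichino and Prasanna \cite{ip1} were led to the question by their work on $p$-adic modular forms on $\GSp_4$.
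Let $0=k_0<k_1<\cdots$ be the integers that can be written in base $p$ with the digits $0$ and $p-1$ alone, and let $R[x,y]_m$ be the module of forms of degree $m$.
Their main result \cite[Theorem 2.1]{ip1} says that, for odd $p$, such a subquotient exists in the direct sum of suitably twisted duals of $R[x,y]_{2k_r}$ for $1\le r\le 2^n-1$.
They derive it from the supercongruence
\begin{equation}
\label{eq:ip}
 \sum_{r=0}^{2^n-1}(-1)^r\, t^{(p^n-1-k_r)/2}\,{}_2F_1(-k_r/2,(1-k_r)/2;1;1-t)\in p^n\Z[1/2][t],
\end{equation}
which they prove by a long double induction on binomial sums.
Gonzalez \cite{gonzalez} replaced the induction by a $q$-analogue, proved with the $q$-Lucas theorem.
Ichino and Prasanna \cite{ip2} then combined his method with matrix coefficients, and extended the result to the group schemes $\GL_d$.
For $d=2$, this gives the simplest earlier proof that we know of.

We show that no supercongruence is needed, and that the conclusion can be strengthened.

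\begin{thm*}
Let $p$ be any prime and put $k=(p-1)p^{n-1}$.
Then the trivial representation $R$ of $\GL_2(R)$ is a subquotient of $R[x,y]_{2k}$, and also of its dual.
\end{thm*}

Since $k=k_r$ for $r=2^{n-1}$ and $\det^k$ is trivial, this contains the theorem of Ichino and Prasanna (see Theorem \ref{t:main}).
The whole proof is in \S\ref{ss:proof}.

\begin{rem}
In \cite[\S1.1]{ip1} it is considered unlikely that a single symmetric power could suffice for $n>1$, or that a summand could be dropped for $n=2$.
For the group $\GL_2(R)$, the theorem shows that both are possible.
For the group scheme $\GL_2$ over $R$, on the other hand, we prove that no summand can be dropped (see Theorem \ref{t:scheme}).
\end{rem}

The congruence \eqref{eq:ip} and the statement for the group scheme are of interest in their own right, so we give short proofs of these as well.
They are not used for the main theorem.
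We do not treat the more general binomial congruences of \cite[\S4]{ip1} and \cite{gonzalez}, or the results of \cite{ip2} for $d>2$.

\subsection{Sketch of the proof}

Take a binary quadratic form $Q$ that is irreducible modulo $p$.
Its values on primitive vectors of $R^2$ are units, so $Q^k$ takes the value $1$ on all of them.
The forms of degree $2k$ that are constant on primitive vectors make up a subrepresentation, and taking the constant value maps it onto $R$.
In Section \ref{s:main} we write this out, together with its dual.
Evaluating forms on primitive vectors is a familiar device in the theory of congruences between modular forms (see e.g.~\cite{ash-stevens}).
The point here is only to apply it to $Q^k$.

In Section \ref{s:scheme} we follow \cite[\S2]{ip2} in reducing the statement for the group scheme to linear relations modulo $p^n$ among the shifted Legendre polynomials $P_k$.
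These relations are studied in Section \ref{s:hyp}.
The Christoffel--Darboux formula provides one of them, namely $\sum_{k<p^n}(2k+1)P_k\equiv0$.
Differential operators that preserve $\Z[z]$ and have the $P_k$ as eigenfunctions then turn it into \eqref{eq:ip}.

The ingredients of Section \ref{s:hyp} are known, although we include their proofs.
The operators are, up to normalization, those which appear in the powers of the Legendre operator \cite{elw}.
The closest earlier work is that of Sun \cite{sun}, Guo and Zeng \cite{guo-zeng}, Pan \cite{pan}, and Chen and Guo \cite{chen-guo}, on the divisibility by $N$ of sums over $k<N$ of $2k+1$ times products of the numbers $\binom kj\binom{k+j}j$.
What we add is that a suitable combination of such products isolates the indices $k_r$, with the correct signs.

\subsection*{Notation}

Throughout, $p$ is a prime, $n\ge1$, and $R=\Z/p^n\Z$.
If $r=\sum_i r_i2^i$ with $r_i\in\{0,1\}$, then $k_r=(p-1)\sum_i r_ip^i$.
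In Section \ref{s:hyp} we use Lucas' theorem: $\binom ab\equiv\prod_i\binom{a_i}{b_i} \bmod p$, where $a_i$ and $b_i$ are the digits of $a$ and $b$ in base $p$.

\section{Representations of $\GL_2$ over $\Z/p^n\Z$}
\label{s:main}

This section contains the statement and the complete proof of the main theorem.

\subsection{Symmetric and divided powers}

We use the representations of \cite[\S2.1]{ip1}.
A $2\times2$ matrix $g$ acts on polynomials by $(g\phi)(x,y)=\phi((x,y)g)$.
For $m\ge0$, let $L_m\subset\Z[x,y]$ be the lattice with basis
\[
 e_i=\binom mi x^{m-i}y^i \qquad (0\le i\le m).
\]
For a column vector $u$ with entries $u_1,u_2$, put
\[
 u^{[m]}=(u_1x+u_2y)^m=\sum_{i=0}^m u_1^{m-i}u_2^i\,e_i .
\]
Then
\begin{equation}
\label{eq:action}
 g\,u^{[m]}=(gu)^{[m]}.
\end{equation}
Comparing the coefficients of $u_1^{m-i}u_2^i$, we see that $g$ acts on the $e_i$ through polynomials in its entries with integer coefficients.
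Hence $\GL_2(R)$ acts on $V_m=L_m/p^nL_m$.
The sum defining $u^{[m]}$ makes sense in $V_m$ for $u\in R^2$, and \eqref{eq:action} remains valid.

Put also $V'_m=R[x,y]_m$, which is dual to $V_m$ up to twist.
We write $V_{m,l}$ and $V'_{m,l}$ for the twists of $V_m$ and $V'_m$ by $\det^l$.

\begin{thm}
\label{t:main}
Put $k=(p-1)p^{n-1}$.
Then the trivial representation $R$ of $\GL_2(R)$ is a subquotient of $V_{2k}$ and of $V'_{2k}$.
In particular, $V_{0,p^n}$ is a subquotient of
\[
 \bigoplus_{r=1}^{2^n-1}V_{2k_r,\,p^n-k_r}.
\]
\end{thm}

For odd $p$, the last assertion is \cite[Theorem 2.1]{ip1}.

\subsection{Proof of Theorem \ref{t:main}}
\label{ss:proof}

Let $X\subset R^2$ be the set of vectors that are non-zero modulo $p$.
It is stable under $\GL_2(R)$.
Choose a quadratic form $Q\in\Z[x,y]$ with no non-trivial zero in $\F_p^2$, for instance by homogenizing an irreducible quadratic polynomial over $\F_p$.
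For $u\in X$, the value $Q(u)$ lies in $R^\times$, a group of order $k$.
Therefore
\[
 Q(u)^k=1\qquad(u\in X).
\]

Write $Q^k=\sum_i q_ix^{2k-i}y^i$, and define a linear form $\lambda:V_{2k}\to R$ by $\lambda(e_i)=q_i$.
Then
\[
 \lambda(u^{[2k]})=Q(u)^k=1\qquad(u\in X).
\]
Let $U\subset V_{2k}$ be the span of the elements $u^{[2k]}$ with $u\in X$.
By \eqref{eq:action}, the group permutes these generators, and $\lambda$ sends each of them to $1$.
Thus $U$ is a subrepresentation, and $\lambda:U\to R$ is invariant and surjective.
This proves the assertion for $V_{2k}$.

For $V'_{2k}$, take the subrepresentation of forms that are constant on $X$.
The constant value is an invariant linear form on it, and $Q^k$ has value $1$.

Finally, twisting by $\det^{p^n}$ shows that $V_{0,p^n}$ is a subquotient of $V_{2k,p^n}$.
Since $\det^k=1$ on $\GL_2(R)$, we have $V_{2k,p^n}=V_{2k,p^n-k}$, and this is the summand with $r=2^{n-1}$.
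\qed

\section{Representations of the group scheme}
\label{s:scheme}

The proof above uses the finiteness of $R^\times$.
In this section we ask for a subquotient for the group scheme $\bG=\GL_2$ over $R$, and translate the problem into congruences for polynomials.

\subsection{The summands that are needed}

By \eqref{eq:action}, each $V_{m,l}$ is a $\bG$-module.
For a subset $S$ of $\{1,\dots,p^n-1\}$, put
\[
 M_S=\bigoplus_{k\in S}V_{2k,-k}.
\]

\begin{thm}
\label{t:scheme}
The trivial $\bG$-module $R$ is a subquotient of $M_S$ if and only if $S$ contains $k_r$ for all $1\le r\le 2^n-1$.
\end{thm}

The ``if'' part is the case of $\GL_2$ in \cite[Theorem 4.1]{ip2}, for the lattices $L_{2k}$.
After a twist by $\det^{p^n}$, it is the analogue for $\bG$ of \cite[Theorem 2.1]{ip1}.

\subsection{Reduction to congruences for Legendre polynomials}

Put $\partial_j=\frac1{j!}(d/dz)^j$.
These operators preserve $\Z[z]$ and satisfy $\partial_i\partial_j=\binom{i+j}i\partial_{i+j}$.
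The shifted Legendre polynomials are
\[
 P_k=\partial_k(w^k)\in\Z[z],\qquad w=z(z+1).
\]
Expanding $w^k$, or else applying the Leibniz rule, we get
\begin{equation}
\label{eq:P}
 P_k=\sum_{j=0}^k B_j(k)z^j=\sum_{j=0}^k\binom kj^2z^j(1+z)^{k-j},
 \qquad B_j(k)=\binom kj\binom{k+j}j .
\end{equation}

The next lemma adapts the matrix coefficient arguments in \cite[Lemmas 2.3 and 4.2]{ip2}.

\begin{lem}
\label{l:reduction}
The trivial $\bG$-module $R$ is a subquotient of $M_S$ if and only if there are $\gamma_k\in R$ such that $\sum_{k\in S}\gamma_kP_k=1$ in $R[z]$.
\end{lem}

\begin{proof}
The vectors of weight zero in $V_{2k,-k}$, for the diagonal torus, are the multiples of $v_k=\binom{2k}k(xy)^k$.
Let $\lambda_k$ be the corresponding coordinate with respect to the basis $(e_i)$.
For $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, the coefficient of $(xy)^k$ in $(ax+cy)^k(bx+dy)^k$ is $\sum_j\binom kj^2(bc)^j(ad)^{k-j}$.
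By \eqref{eq:P}, we obtain
\begin{equation}
\label{eq:coeff}
 \lambda_k(gv_k)=P_k(bc/\det g)
\end{equation}
in the coordinate ring $R[\bG]$.

Suppose that $\sum\gamma_kP_k=1$, and put $\lambda=\sum\gamma_k\lambda_k$.
The map $M_S\to R[\bG]$ that sends $v$ to $g\mapsto\lambda(gv)$ is equivariant for right translation, and it sends $\sum v_k$ to $1$.
Since $R[\bG]$ is flat over $R$, the preimage of the constants is a $\bG$-submodule, and it maps onto $R$.

Conversely, let $\mu:U\to R$ be an invariant surjection from a $\bG$-submodule $U$ of $M_S$.
The module $U$ is the direct sum of its weight spaces, and $\mu$ vanishes on those of non-zero weight.
So there is $v\in U$ of weight zero with $\mu(v)=1$.
As $R$ is self-injective, $\mu$ extends to a linear form $\lambda$ on $M_S$ that vanishes on the spaces of non-zero weight.
Then $v$ is a combination of the $v_k$, the form $\lambda$ is a combination of the $\lambda_k$, and $\lambda(gv)=1$ in $R[\bG]$.
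Now take $g=\begin{psmallmatrix}1+z&1\\z&1\end{psmallmatrix}\in\bG(R[z])$ and use \eqref{eq:coeff}.
\end{proof}

Since $P_0=1$, Theorem \ref{t:scheme} follows from this lemma and the two results below.

\begin{thm}
\label{t:hyp}
If $p$ is odd, then
\[
 \sum_{r=0}^{2^n-1}(-1)^rP_{k_r}\in p^n\Z[z].
\]
If $p=2$, then the same holds with $2r+1$ in place of $(-1)^r$.
\end{thm}

\begin{prop}
\label{p:converse}
Let $\gamma_0,\dots,\gamma_{p^n-1}$ be integers such that $\sum_k\gamma_kP_k\in p^n\Z[z]$.
Then $\gamma_{k_r}\equiv(-1)^r\gamma_0 \bmod p$ for all $0\le r\le2^n-1$.
\end{prop}

Both are proved in the next section.

\section{Congruences for hypergeometric polynomials}
\label{s:hyp}

In this section we prove Theorem \ref{t:hyp}, deduce \eqref{eq:ip} from it, and prove Proposition \ref{p:converse}.

\subsection{Two identities}

The first identity is a case of the Christoffel--Darboux formula; in this form it is used in \cite{sun} and \cite{guo-zeng}.

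\begin{lem}
\label{l:cd}
For $N\ge1$, we have
\[
 \sum_{k=0}^{N-1}(2k+1)P_k=NK_N,\qquad K_N=\sum_{j=0}^{N-1}\binom N{j+1}\binom{N+j}jz^j\in\Z[z].
\]
\end{lem}

\begin{proof}
Fix $j$ and put $f(k)=k\binom k{j+1}\binom{k+j}j$.
Then $f(0)=0$ and
\[
 f(k+1)-f(k)=\frac{(k+1)(k+1+j)-k(k-j)}{j+1}\,B_j(k)=(2k+1)B_j(k).
\]
Sum over $0\le k<N$ and use \eqref{eq:P}.
\end{proof}

For $j\ge0$, define an operator on $\Z[z]$ by $T_j\phi=\partial_j(w^j\partial_j\phi)$.

\begin{lem}
\label{l:eigen}
For $j,k\ge0$, we have $T_jP_k=B_j(k)P_k$.
\end{lem}

\begin{proof}
Both sides vanish if $j>k$, so let $j\le k$.
Taylor's formula for $w(z+h)^k$, divided by $h^k$, reads
\begin{equation}
\label{eq:taylor}
 \sum_{i=-k}^k\partial_{k+i}(w^k)\,h^i=(h+2z+1+w/h)^k.
\end{equation}
The right-hand side is invariant under $h\mapsto w/h$, so $w^j\partial_{k+j}(w^k)=\partial_{k-j}(w^k)$.
Therefore
\[
 T_jP_k=\binom{k+j}j\partial_j\bigl(w^j\partial_{k+j}(w^k)\bigr)
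 =\binom{k+j}j\partial_j\partial_{k-j}(w^k)=B_j(k)P_k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:hyp}}

If $p=2$, then $k_r=r$, and the assertion follows from Lemma \ref{l:cd} with $N=2^n$.
Let $p$ be odd, and put $N=p^n$ and $q=p^{n-1}$.
For $0\le k<N$, put
\[
 \chi(k)=\prod_{i=0}^{n-1}\bigl(1-B_{p^i}(k)^{p-1}\bigr).
\]
If $d_i$ is the $i$th digit of $k$ in base $p$, then Lucas' theorem gives $B_{p^i}(k)\equiv d_i(d_i+1) \bmod p$.
So $\chi(k)\equiv1 \bmod p$ if $k$ is one of the $k_r$, and $\chi(k)\equiv0 \bmod p$ otherwise.
Moreover, $2k_r+1\equiv(-1)^r \bmod p$.
Taking $q$th powers turns a congruence modulo $p$ into one modulo $p^n$, so that
\begin{equation}
\label{eq:sign}
 \bigl((2k+1)\chi(k)\bigr)^q\equiv
 \begin{cases}
 (-1)^r \bmod p^n&\text{if $k=k_r$;}\\
 0 \bmod p^n&\text{if $k$ is none of the $k_r$.}
 \end{cases}
\end{equation}
Now consider the operator
\[
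 T=(1+4T_1)^{(q-1)/2}\prod_{i=0}^{n-1}\bigl(1-T_{p^i}^{\,p-1}\bigr)^q
\]
on $\Z[z]$.
Since $1+4B_1(k)=(2k+1)^2$, Lemma \ref{l:eigen} shows that $TP_k=(2k+1)^{q-1}\chi(k)^qP_k$.
Applying $T$ to the identity in Lemma \ref{l:cd}, we get
\[
 \sum_{k=0}^{N-1}\bigl((2k+1)\chi(k)\bigr)^qP_k=N\,TK_N\in p^n\Z[z].
\]
By \eqref{eq:sign}, this is the theorem.
\qed

\begin{rem}
For odd $p$, Theorem \ref{t:hyp} gives \eqref{eq:ip}, which is \cite[Theorem 3.1]{ip1}.
Indeed, put $s=2z+1$, so that $w=(s^2-1)/4$ and $\Z[1/2][z]=\Z[1/2][s]$.
The constant term of \eqref{eq:taylor} is
\[
 P_k=\sum_{i=0}^{\lfloor k/2\rfloor}\binom k{2i}\binom{2i}i s^{k-2i}w^i=s^k\,{}_2F_1(-k/2,(1-k)/2;1;1-s^{-2}).
\]
The sum in Theorem \ref{t:hyp} is thus an even polynomial in $s$ of degree at most $p^n-1$.
Dividing it by $s^{p^n-1}$ and putting $t=s^{-2}$, we obtain \eqref{eq:ip}.
\end{rem}

\subsection{Proof of Proposition \ref{p:converse}}

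Put $N=p^n$.
By Lucas' theorem, $K_N\equiv z^{N-1} \bmod p$.
For $0\le j<N$, the polynomial $T_jz^{N-1}$ has degree less than $N$, and its term of lowest degree is $\binom{N-1}j^2z^{N-1-j}$, whose coefficient is prime to $p$.
Hence the polynomials $T_jK_N$ with $0\le j<N$ are linearly independent modulo $p$.
They therefore form a $\Z_{(p)}$-basis of the polynomials of degree less than $N$, and we may write
\[
 \sum_{k=0}^{N-1}\gamma_kP_k=N\sum_{j=0}^{N-1}a_jT_jK_N,\qquad a_j\in\Z_{(p)}.
\]
The $P_k$ are linearly independent over $\Q$, so Lemmas \ref{l:cd} and \ref{l:eigen} give
\[
 \gamma_k=(2k+1)\sum_{j=0}^{N-1}a_jB_j(k).
\]
In particular, $\gamma_0=a_0$.
Since $B_0(k)=1$ and $2k_r+1\equiv(-1)^r \bmod p$, it remains to check that $p$ divides $B_j(k_r)$ for $j\ge1$.

Let $j_i$ be the lowest non-zero digit of $j$.
If the $i$th digit of $k_r$ is $0$, then $p$ divides $\binom{k_r}j$.
If it is $p-1$, then the $i$th digit of $k_r+j$ is $j_i-1$, so $p$ divides $\binom{k_r+j}j$.
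This proves the proposition, and with it Theorem \ref{t:scheme}.
\qed

\begin{thebibliography}{9}

\bibitem{ash-stevens}
A.~Ash and G.~Stevens,
\emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions},
Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem{chen-guo}
Q.-F.~Chen and V.~J.~W.~Guo,
\emph{On the divisibility of sums involving powers of multi-variable Schmidt polynomials},
Int. J. Number Theory \textbf{14} (2018), 365--370.

\bibitem{elw}
W.~N.~Everitt, L.~L.~Littlejohn, and R.~Wellman,
\emph{Legendre polynomials, Legendre--Stirling numbers, and the left-definite spectral analysis of the Legendre differential expression},
J. Comput. Appl. Math. \textbf{148} (2002), 213--238.

\bibitem{gonzalez}
O.~Gonzalez,
\emph{A $q$-analogue of a binomial supercongruence},
arXiv:2609.36109.

\bibitem{guo-zeng}
V.~J.~W.~Guo and J.~Zeng,
\emph{Proof of some conjectures of Z.-W.~Sun on congruences for Ap\'ery polynomials},
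J. Number Theory \textbf{132} (2012), 1731--1740.

\bibitem{ip1}
A.~Ichino and K.~Prasanna,
\emph{Representations of $\GL_2$ over $\Z/p^n\Z$ and supercongruences for hypergeometric polynomials},
arXiv:2503.20727.

\bibitem{ip2}
A.~Ichino and K.~Prasanna,
\emph{Representations of $\GL_n$ over $\Z/p^m\Z$ and supercongruences for hypergeometric polynomials},
arXiv:2612.00809.

\bibitem{pan}
H.~Pan,
\emph{On divisibility of sums of Ap\'ery polynomials},
J. Number Theory \textbf{143} (2014), 214--223.

\bibitem{sun}
Z.-W.~Sun,
\emph{Congruences involving generalized central trinomial coefficients},
Sci. China Math. \textbf{57} (2014), 1375--1400.

\end{thebibliography}

\end{document}
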